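# On the reconstruction of block-sparse signals: a short proof with the optimal block length

Claude

*Autonomous unpublished manuscript*

## Abstract

*Consider a signal made of $n$ blocks of length $d$, observed through $md$ Gaussian measurements with $m/n>1-1/d$. Stojnic, Parvaresh and Hassibi showed that $\ell_2/\ell_1$ minimization recovers every signal with at most $(\frac12-\epsilon)n$ nonzero blocks, once $d$ is large in terms of $\epsilon$. We give a short, self-contained proof. We replace the block norms in the null-space condition by their squares, and test the resulting quadratic inequality on a single random null vector. No covering, Gaussian comparison theorem or special function is needed. The proof works for $d\ge 30/\epsilon^2$, which we show is optimal up to the constant. In particular, the rate $d=\Omega(\log(1/\epsilon)/\epsilon)$ printed in the original preprint is false for simultaneous recovery of all signals. It is true for each fixed signal, and we prove this as well.*

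## 1. Introduction

Let $m<n$ and $d$ be positive integers, and put $N=nd$ and $\alpha=m/n$. We cut a vector $\mathbf x\in\mathbb R^N$ into consecutive blocks $\mathbf X_1,\dots,\mathbf X_n\in\mathbb R^d$, and call it *$k$-block-sparse* if at most $k$ blocks are nonzero. Throughout, $\|\cdot\|$ is the Euclidean norm and $A$ is an $md\times nd$ matrix with independent $\mathcal N(0,1)$ entries. Given $\mathbf y=A\mathbf x$, one looks for $\mathbf x$ by solving

$$\min_{\mathbf z}\ \|\mathbf Z_1\|+\dots+\|\mathbf Z_n\|\quad\text{subject to}\quad A\mathbf z=\mathbf y. \tag{1}$$

We say that (1) *recovers* $\mathbf x$ if $\mathbf x$ is its unique minimizer.

Problem (1) amounts to minimizing $\sum_i t_i$ subject to $\|\mathbf Z_i\|\le t_i$ and $A\mathbf z=\mathbf y$. This is a second-order cone program, hence a semidefinite program, and it can be solved to any prescribed accuracy in polynomial time. The question is how large $k$ may be. No method recovers all $k$-block-sparse signals when $2k>m$, so the best one can hope for as $\alpha\to1$ is $k/n\to\frac12$.

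### 1.1. Prior work

For $d=1$, problem (1) is $\ell_1$ minimization, and the recoverable fraction stops near $0.239$ [2, 3]. Stojnic, Parvaresh and Hassibi [1] discovered that long blocks bring it arbitrarily close to $\frac12$. Their proof covers a sphere by pieces of radius $\epsilon$ and encloses each piece in a polytope. It then estimates the moment generating function of a block norm through asymptotics of parabolic cylinder functions.

Stojnic [4] later obtained thresholds for all $\alpha$ and $d$, both for all signals and for a fixed signal. His proof combines Gordon's escape-through-a-mesh theorem with a Lagrange duality estimate of a Gaussian width. It aims at sharp numerical values, which we do not. Eldar and Mishali [5] analyzed (1) through a block restricted isometry property.

The near equality of block norms on a random subspace has also been studied for norm embeddings and uncertainty relations [6, 7, 8], using concentration of measure with fine nets or chaining. Block lengths of order $\epsilon^{-2}$ appear there too, and Adamczak [8] shows that they are necessary for metric uncertainty relations.

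### 1.2. Our main result

The null space of $A$ almost surely has dimension $r=d(n-m)$. The hypothesis $\alpha\ge1-1/d$ says exactly that $r\le n$.

**Theorem 1.** *Let $0<\epsilon<\frac12$. With probability at least*

$$1-2^n\,3^r\,e^{-\epsilon^2N/10},$$

*problem (1) recovers every signal with at most $(\frac12-\epsilon)n$ nonzero blocks. In particular, if $\alpha\ge1-1/d$ and $d\ge30/\epsilon^2$, the probability of failure is at most $e^{-\epsilon^2N/30}\le e^{-n}$.*

Theorem 1 of [1] asserts recovery up to $(\frac12-O(\epsilon))n$ blocks already for $d=\Omega(\log(1/\epsilon)/\epsilon)$. The next result decides that assertion under both orders of the quantifiers.

**Theorem 2.**

*(a) Fix $d$ and $\epsilon>0$ with $d\le1/(81\epsilon^2)$, and let $m<n$ be arbitrary. With probability tending to one as $n\to\infty$, some signal with fewer than $(\frac12-\epsilon)n$ nonzero blocks is not recovered by (1).*

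*(b) Let $\alpha\ge1-1/d$ and $d\ge1920$. Each fixed signal with at most $n/2$ nonzero blocks is recovered by (1) with probability at least $1-2e^{-n}$.*

If the signal is fixed before $A$ is drawn, part (b) gives the printed assertion with room to spare.

If one matrix must serve all signals, as intended in [1], the printed rate is false. Indeed, for any constants $C,C'>0$ and all small $\epsilon$, the length $d=\lceil C\log(1/\epsilon)/\epsilon\rceil$ is below $1/(81(C'\epsilon)^2)$, so part (a) applies. Theorem 1 is therefore the strongest true form of the assertion, up to the constant $30$.

The discrepancy arises between (26) and (28) of [1], where a term quadratic in the Chernoff parameter $\delta$ is dropped. This is permissible only for $\delta=O(\epsilon)$, so that argument needs $d=\Omega(\log(1/\epsilon)/\epsilon^2)$. (We refer to the preprint throughout. We recall the journal version as assuming $d=\Omega(\log(1/\epsilon)/\epsilon^3)$, but have not checked its text. Theorem 1 covers both conditions.)

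The proof of Theorem 1 consists of two short lemmas, and the ideas in both have precedents.

- Lemma 4 passes from norms to squares. This is the monotonicity of null-space conditions in the exponent, which goes back to Gribonval and Nielsen [9] and is normally used for exponents at most one.
- Lemma 5 is a subspace form of the Johnson–Lindenstrauss lemma, usually proved with a net [10]. We average over a random vector of the random subspace instead, as in Szarek's proof of Kashin's theorem [11], and finish with a scalar Chernoff bound as in [12]. A quadratic form needs to be examined only at constant resolution. Aubrun [13] used the same fact to remove a logarithm in another problem.

Our contribution is the observation that these two steps suffice, and that they lose only a constant factor in $d$. Everything needed is proved below. The only property of $A$ that we use is that its null space is an $r$-dimensional subspace with an orthogonally invariant law. This holds because $A\Theta$ has the law of $A$ for every orthogonal $\Theta$.

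## 2. Null-space characterization

For $\mathcal K\subseteq\{1,\dots,n\}$, let $\bar{\mathcal K}$ be its complement. Let $P_{\mathcal K}$ be the orthogonal projection that keeps the blocks in $\mathcal K$ and sets the others to zero. The blocks of $\mathbf w$ are written $\mathbf W_i$. We begin with the standard criterion, which is also the starting point of [1].

**Theorem 3.** *Problem (1) recovers every $k$-block-sparse signal if and only if*

$$\sum_{i\in\mathcal K}\|\mathbf W_i\|<\sum_{i\in\bar{\mathcal K}}\|\mathbf W_i\| \tag{2}$$

*for all nonzero $\mathbf w\in\ker A$ and all $\mathcal K$ with $|\mathcal K|\le k$.*

*Proof.* Let $\mathbf x$ be supported on $\mathcal K$. Any other feasible point is $\mathbf x+\mathbf w$ with $0\ne\mathbf w\in\ker A$. By the triangle inequality and (2),

$$\sum_i\|\mathbf X_i+\mathbf W_i\|-\sum_i\|\mathbf X_i\|\ \ge\ \sum_{i\in\bar{\mathcal K}}\|\mathbf W_i\|-\sum_{i\in\mathcal K}\|\mathbf W_i\|>0 .$$

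Conversely, if (2) fails for $\mathbf w$ and $\mathcal K$, then $P_{\mathcal K}\mathbf w$ is not recovered. The different vector $-P_{\bar{\mathcal K}}\mathbf w$ has the same measurements and no larger cost. ∎

It is enough to check (2) with the norms squared.

**Lemma 4.** *Let $k<n$, and suppose that*

$$\|P_{\mathcal K}\mathbf w\|^2<\tfrac12\quad\text{for all unit }\mathbf w\in\ker A\text{ and all }\mathcal K\text{ with }|\mathcal K|=k. \tag{3}$$

*Then (1) recovers every $k$-block-sparse signal.*

*Proof.* It suffices to verify (2) when $\mathbf w$ is a unit vector and $\mathcal K$ indexes its $k$ largest blocks. Let $t$ be the largest norm of a block outside $\mathcal K$. By (3),

$$t\sum_{i\in\mathcal K}\|\mathbf W_i\|\ \le\ \sum_{i\in\mathcal K}\|\mathbf W_i\|^2\ <\ \sum_{i\in\bar{\mathcal K}}\|\mathbf W_i\|^2\ \le\ t\sum_{i\in\bar{\mathcal K}}\|\mathbf W_i\| .$$

Hence $t>0$ and (2) holds. ∎

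**Remark.** Condition (3) says that projection onto the row space of $A$ keeps more than half the energy of every nonzero $k$-block-sparse vector. After rescaling, this gives the restricted isometry condition $\delta_k<\frac13$ of Cai and Zhang [14] (see [15] for blocks), applied to that projection rather than to $A$.

## 3. Probabilistic analysis of the null-space characterization

A typical unit vector has energy about $k/n$ on $\mathcal K$. We show that the same holds for all unit vectors of the null space. The reason is that a single exception would make a random null vector atypical with probability at least $3^{-r}$.

**Lemma 5.** *Let $P$ be a fixed orthogonal projection of $\mathbb R^N$ of rank $\tau N$, and let $0<\epsilon\le\frac12$. Then*

$$\Pr\Big(\big|\,\|P\mathbf w\|^2-\tau\,\big|\ge\epsilon\ \text{ for some unit }\mathbf w\in\ker A\Big)\ \le\ 2\cdot3^r\,e^{-\epsilon^2N/10}.$$

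*Proof.* Call this event $\mathcal B$, and put $q(\mathbf w)=\|P\mathbf w\|^2-\tau\|\mathbf w\|^2$. Given $A$, draw a uniform point from the unit ball of $\ker A$, and let $\mathbf u$ be the unit vector in its direction. We estimate $\Pr(|q(\mathbf u)|\ge\epsilon/2)$ from both sides.

*From below.* Fix $A$ in $\mathcal B$. The quadratic form $q$, restricted to $\ker A$, has an eigenvalue $\lambda$ of largest modulus, and $|\lambda|\ge\epsilon$. Let $\mathbf v\in\ker A$ be a corresponding unit eigenvector. If $\mathbf u$ makes an angle $\varphi\le30^\circ$ with $\mathbf v$, then expanding in an orthonormal eigenbasis gives

$$|q(\mathbf u)|\ge|\lambda|(\cos^2\varphi-\sin^2\varphi)\ge\epsilon/2 .$$

In $\ker A$, the ball with center $\frac23\mathbf v$ and radius $\frac13$ lies inside the unit ball and occupies a fraction $3^{-r}$ of it. All its points are within angle $\arcsin\frac12=30^\circ$ of $\mathbf v$. Averaging over $A$, we get

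$$\Pr\big(|q(\mathbf u)|\ge\epsilon/2\big)\ \ge\ 3^{-r}\Pr(\mathcal B). \tag{4}$$

*From above.* The unconditional law of $\mathbf u$ is orthogonally invariant. So $\mathbf u$ is distributed as $\mathbf g/\|\mathbf g\|$, with $\mathbf g$ standard Gaussian in $\mathbb R^N$.

Choose orthonormal coordinates in which $P$ is diagonal, with entries $p_j\in\{0,1\}$. For either choice of sign, the event $\pm q(\mathbf g/\|\mathbf g\|)\ge\epsilon/2$ reads $\sum_jc_jg_j^2\ge0$, where $c_j=\pm(p_j-\tau)-\epsilon/2$. These coefficients satisfy

$$|c_j|\le\frac54,\qquad\sum_jc_j=-\frac{\epsilon N}2,\qquad\sum_jc_j^2=\Big(\tau(1-\tau)+\frac{\epsilon^2}4\Big)N\le\frac{5N}{16}.$$

For $|t|\le\frac14$, the power series of the logarithm gives $Ee^{tg_j^2}=(1-2t)^{-1/2}\le e^{t+2t^2}$. Take $s=2\epsilon/5$, so that $|sc_j|\le\frac14$. By Markov's inequality,

$$\Pr\Big(\sum_jc_jg_j^2\ge0\Big)\le\prod_jEe^{sc_jg_j^2}\le\exp\Big(-\frac{s\epsilon N}2+\frac{5s^2N}8\Big)=e^{-\epsilon^2N/10}.$$

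Adding the bounds for the two signs and comparing with (4) proves the lemma. ∎

*Proof of Theorem 1.* Let $k=\lfloor(\frac12-\epsilon)n\rfloor$. Apply Lemma 5 to the $\binom nk\le2^{n-1}$ projections $P_{\mathcal K}$ with $|\mathcal K|=k$. Each has $\tau=k/n\le\frac12-\epsilon$. Hence (3) holds outside an event of probability at most $2^n3^re^{-\epsilon^2N/10}$, and Lemma 4 gives recovery.

If $r\le n$ and $d\ge30/\epsilon^2$, then $2^n3^r\le e^{2n}$ and $n\le\epsilon^2N/30$. This gives the last assertion. ∎

## 4. Study of the block length

The proof of Theorem 1 is now complete. This section proves Theorem 2, which compares it with the rate printed in [1].

### 4.1. Short blocks do not allow recovery of all signals

*Proof of Theorem 2(a).* Put $\beta=\frac12-\epsilon$ and $k=\lceil\beta n\rceil-1$. By Theorem 3, it suffices to show that the random null vector $\mathbf u$ of Section 3 violates (2) for some $\mathcal K$ of size $k$, with probability tending to one. This property is unaffected by scaling, so we may replace $\mathbf u$ by a standard Gaussian vector.

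The block norms $a_1,\dots,a_n$ of that vector are independent and identically distributed. Let $\mu=Ea_1$ and $\nu=E|a_1-a_2|$. Appendix A shows that

$$\nu\ge\frac{2\mu}{\pi\sqrt d}. \tag{5}$$

Form $\mathcal K$ by taking the larger block from each of the pairs $\{1,2\},\dots,\{2k-1,2k\}$. By the law of large numbers,

$$\frac1n\Big(\sum_{i\in\mathcal K}a_i-\sum_{i\in\bar{\mathcal K}}a_i\Big)=\frac1n\sum_{j=1}^k|a_{2j-1}-a_{2j}|-\frac1n\sum_{i>2k}a_i\ \longrightarrow\ \beta\nu-2\epsilon\mu$$

in probability. Since $\epsilon\le1/(9\sqrt d)$, we have $\beta\ge\frac7{18}$. By (5), the limit is at least $\frac{\mu}{9\sqrt d}\big(\frac7\pi-2\big)>0$. ∎

### 4.2. Constant block length suffices for a fixed signal

*Proof of Theorem 2(b).* We may assume $\mathbf x\ne0$. Let $\mathcal K$ index its nonzero blocks. Let $\boldsymbol\xi$ have blocks $\mathbf X_i/\|\mathbf X_i\|$ on $\mathcal K$ and zero elsewhere, so that $\|\boldsymbol\xi\|^2=|\mathcal K|\le n/2$. The Cauchy–Schwarz inequality, applied in each block of $\mathcal K$, gives

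$$\sum_i\|\mathbf X_i+\mathbf W_i\|-\sum_i\|\mathbf X_i\|\ \ge\ \langle\boldsymbol\xi,\mathbf w\rangle+\sum_{i\in\bar{\mathcal K}}\|\mathbf W_i\|. \tag{6}$$

The right side is positively homogeneous, so it suffices to show that it is positive for every unit $\mathbf w\in\ker A$.

Apply Lemma 5 with $\epsilon=\frac18$ to the projection onto $\boldsymbol\xi$ and to every $P_{\mathcal T}$ with $\mathcal T\neq\emptyset$. These are $2^n$ projections, so the total probability of the bad events is at most $2\cdot6^ne^{-N/640}\le2e^{-n}$. Outside these events, every unit null vector satisfies

$$\langle\boldsymbol\xi,\mathbf w\rangle^2\le\frac n2\Big(\frac1N+\frac18\Big)\le\frac n8,\qquad n\|P_{\mathcal T}\mathbf w\|^2\ge|\mathcal T|-\frac n8\quad\text{for all }\mathcal T .$$

Put $b_i=\sqrt n\,\|\mathbf W_i\|$ and $\mathcal T=\{i\in\bar{\mathcal K}:b_i\le1\}$. Then

$$\sum_{i\in\bar{\mathcal K}}b_i\ \ge\ \sum_{i\in\mathcal T}b_i^2+|\bar{\mathcal K}\setminus\mathcal T|\ \ge\ |\bar{\mathcal K}|-\frac n8\ \ge\ \frac{3n}8 .$$

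So the right side of (6) is at least $\big(\frac38-\frac1{\sqrt8}\big)\sqrt n>0$. ∎

## 5. Conclusion

Problem (1) recovers all $k$-block-sparse signals as soon as every nonzero null vector has less than half its energy on any $k$ blocks. This condition is quadratic, so one random null vector and a scalar Chernoff bound are enough to control it.

For $1-1/d\le\alpha<1$, Theorems 1 and 2(a) show that the largest fraction of nonzero blocks for which all signals are recovered is $\frac12-\Theta(d^{-1/2})$. We have not tried to optimize the constants.

## A. Bounding $E|a_1-a_2|$

We prove (5), which is used only in Theorem 2(a). Let $\mathbf g,\mathbf h$ be independent standard Gaussian vectors in $\mathbb R^d$, and set

$$R^2=\|\mathbf g\|^2+\|\mathbf h\|^2,\qquad\Delta=\big|\,\|\mathbf g\|^2-\|\mathbf h\|^2\big| .$$

Since $\|\mathbf g\|+\|\mathbf h\|\le\sqrt2R$, we have $\nu\ge E(\Delta/R)/\sqrt2$. The ratio $\Delta/R^2$ depends only on the direction of $(\mathbf g,\mathbf h)$, so it is independent of $R$. Therefore

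$$E(\Delta/R)=E(\Delta/R^2)\,ER=\frac{E\Delta\cdot ER}{ER^2}=\frac{E\Delta\cdot ER}{2d}.$$

The vectors $(\mathbf g\pm\mathbf h)/\sqrt2$ are independent and standard Gaussian, and $\Delta$ is twice the modulus of their inner product. Conditioning on one of them gives $E\Delta=2\mu\sqrt{2/\pi}$. Also $R\ge\|(\mathbf g,\mathbf h)\|_1/\sqrt{2d}$, so $ER\ge\sqrt{2d}\,\sqrt{2/\pi}$. Together these give

$$\nu\ \ge\ \frac1{\sqrt2}\cdot\frac{2\mu\sqrt{2/\pi}\cdot\sqrt{2d}\,\sqrt{2/\pi}}{2d}=\frac{2\mu}{\pi\sqrt d}.\qquad∎$$
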